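\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oo}{{\mathcal O}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\BB}{{\mathbf B}^0}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Homogeneous integer-valued polynomials over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the ring of integers of a non-archimedean local field whose residue
field has $q$ elements. We consider the forms of degree $d$ in $n$ variables
that map $R^n$ into $R$. We prove that the denominators in an adapted basis of
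this module have valuations
$\sum_j\alpha_j\bigl(\frac1{q-1}-\frac1{q^j-1}\bigr)+O(\log d)$, where $\alpha$
runs over the multi-indices of total degree $d$. A positive proportion of the
denominators is determined exactly, along with explicit basis elements. As an
application, we bound the heights of totally $p$-adic points of projective
space.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
Integer-valued polynomials on the ring of integers of a local field have been
understood since the work of P\'olya and Ostrowski; see \cite{cc}. In any
number of variables they have a basis made of products of generalized binomial
coefficients, whose denominators are given by Legendre's formula. These
products are not homogeneous, and they do not answer the corresponding question
for forms. Johnson and Patterson \cite{jp} answered it for binary forms over
$\Z_{(p)}$, using a projective version of Bhargava's $p$-orderings \cite{bha}.
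Langlois \cite{la} took up ternary forms, computing bases degree by degree and
obtaining large denominators from line coverings of projective planes over
finite rings. As far as we know, no formula for the list of denominators, exact
or asymptotic, was available in three or more variables. Here we treat every
number of variables.

Let $K$ be a non-archimedean local field of any characteristic, with ring of
integers $R$, uniformizer $\pi$, valuation $v$ normalized by $v(\pi)=1$, and
residue field $k$ of order $q$. A bar denotes reduction mod $\pi$, and a vector
$a\in R^n$ is {\it primitive} if $\bar a\neq 0$. We fix $n\geq 2$ and put
$x=(x_1,\ldots,x_n)$. For $d\geq 1$, we write $R[x]_d$ for the module of forms
of degree $d$, and $N=\binom{d+n-1}{n-1}$ for its rank. For a multi-index
$\alpha$ with entries in $\N=\{0,1,2,\ldots\}$, the sum of the entries is
$|\alpha|$. The letter $C$ stands for a constant that depends only on $n$ and
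$q$, and that may change from one occurrence to the next.

\begin{definition}\label{defexp}
The module of {\it integer-valued forms} of degree $d$ is
$$
H_d=\{f\in K[x]_d:\ f(R^n)\subset R\}\, .
$$
It is a lattice containing $R[x]_d$. Hence there are unique integers
$0\leq e_1\leq\cdots\leq e_N$ such that $H_d$ has a basis
$\pi^{-e_1}f_1,\ldots,\pi^{-e_N}f_N$ with $f_1,\ldots,f_N$ a basis of $R[x]_d$.
We call such a basis of $H_d$ {\it adapted}, and the $e_i$ the {\it exponents}
of $H_d$.
\end{definition}

\begin{definition}
The {\it weight} of $m\in\N$ is
\begin{equation}\label{weight}
\wt(m)=\sum_{i\geq 0}\left\lfloor \frac{m}{q^i}\right\rfloor
=\frac{qm-s_q(m)}{q-1}\, ,
\end{equation}
where $s_q(m)$ is the sum of the digits of $m$ in base $q$. The weight of
$\beta\in\N^{n-1}$ is $\wt(\beta)=\sum_j\wt(\beta_j)$.
\end{definition}

\begin{remark}
The exponents have two concrete meanings.
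\begin{enumerate}
\item $\pi^{e_N}$ is the largest power of $\pi$ that divides all the values of
some form in $R[x]_d$ with non-zero reduction.
\item Consider the group of rational forms of degree $d$ that are
integer-valued on $\Z^n$, modulo $\Z[x]_d$. Its $p$-primary part is
$\bigoplus_i\Z/p^{e_i}\Z$, where the $e_i$ are the exponents for $R=\Z_p$.
\end{enumerate}
\end{remark}

Our first result gives the smaller exponents exactly, and its proof exhibits
the corresponding members of an adapted basis.

\begin{theorem}\label{exact}
Let $t\in\N$. Suppose that $d>(q+1)|\beta|+(n-1)(q-1)$ for every
$\beta\in\N^{n-1}$ with $\wt(\beta)\leq t$. Then the exponents of $H_d$ that do
not exceed $t$ are the numbers $\wt(\beta)$ for these $\beta$, each $\beta$
being counted $(q^n-1)/(q-1)$ times.
\end{theorem}

The main result describes all the exponents. Put
$$
\lambda_j=\frac{1}{q-1}-\frac{1}{q^j-1}\, ,\qquad 1\leq j\leq n\, ,
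$$
and list the $N$ numbers $\lambda\cdot\alpha=\sum_j\lambda_j\alpha_j$, for
$\alpha\in\N^n$ with $|\alpha|=d$, as $\theta_1\leq\cdots\leq\theta_N$.

\begin{theorem}\label{main}
For all $d\geq 1$ and $1\leq i\leq N$, we have
$$
\theta_i-(n-1)\log_q d-C\ \leq\ e_i\ \leq\ \theta_i+C\, .
$$
In particular, as $d\rightarrow\infty$,
\begin{equation}\label{mean}
e_N=\lambda_nd+O(\log d)\, ,\qquad
\frac1N\sum_{i=1}^Ne_i=\frac{\lambda_1+\cdots+\lambda_n}{n}\, d+O(\log d)\, .
\end{equation}
\end{theorem}

\begin{remark}
We shall prove more: the best denominator that can be attached to a lift of a
given form over $k$ is governed by the least multiplicity of that form at the
points of $\PP^{n-1}(k)$. This is Theorem \ref{precise}, in which the error
term $(n-1)\log_qd$ is optimal, including its coefficient.
\end{remark}

\begin{remark}
By (\ref{weight}), Theorem \ref{exact} applies up to $t=\lambda_2d-O(\log d)$.
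By Theorem \ref{main} and a volume computation, the proportion of the exponents
that lie in this range tends to $\prod_{j=3}^n\lambda_2/\lambda_j$. For ternary
forms this is $(q^2+q+1)/(q+1)^2\geq 7/9$. For instance, when $q=2$, $n=3$ and
$d$ is large, the exponents $0,1,2,\ldots$ occur
$7,14,7,14,28,14,7,28,\ldots$ times. We do not determine the exponents beyond
this range exactly, but only within the logarithmic error of Theorem
\ref{main}.
\end{remark}

\subsection{Totally $p$-adic points}
The mean exponent in (\ref{mean}) has a known counterpart in the theory of
heights. Let $S$ be a non-empty finite set of primes, and let $\Q^S$ be the
compositum of the number fields in which every $p\in S$ splits completely. Let
$\eta_n(S)$ be the infimum of the numbers $\eta$ such that the points of
$\PP^{n-1}(\Q^S)$ of absolute logarithmic Weil height at most $\eta$ are
Zariski dense. Bombieri and Zannier \cite{bz} showed that $\eta_2(S)>0$, and by
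the work of Fili and Petsche \cite{fp} and Fili \cite{fi},
$$
\frac12\sum_{p\in S}\frac{p\log p}{p^2-1}\ \leq\ \eta_2(S)\ \leq\
\sum_{p\in S}\frac{\log p}{p-1}\, .
$$
These bounds differ by a factor larger than $2$. They are the case $n=2$ of the
following statement, in which the gap closes as the dimension grows.

\begin{corollary}\label{height}
For every $n\geq 2$,
$$
\sum_{p\in S}\Bigl(\frac{1}{p-1}-\frac1n\sum_{j=1}^n\frac{1}{p^j-1}\Bigr)\log p
\ \leq\ \eta_n(S)\ \leq\ \sum_{p\in S}\frac{\log p}{p-1}\, .
$$
In particular, $\eta_n(S)\rightarrow\sum_{p\in S}(\log p)/(p-1)$ as
$n\rightarrow\infty$.
\end{corollary}

\subsection{Structure of the paper}
In \S 2 we expand a form on each residue disc in terms of iterated Fermat
quotients, and in \S 3 we deduce Theorem \ref{exact} by making these quotients
homogeneous. The proof of Theorem \ref{main} occupies \S 6. It rests on a basis
built from Dickson invariants, studied in \S 4, and on a procedure for
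extracting approximate roots of forms, described in \S 5. The latter uses a
lifting theorem from \cite{bmp}. Corollary \ref{height} is proved in \S 7.

\section{$\pi$-adic expansions}
Let $\delta z=(z^q-z)/\pi$, a polynomial that maps $R$ into itself, and let
$\delta^i$ be its $i$-th iterate. For $\beta\in\N^{n-1}$, we write
$\beta_j=\sum_i\beta_{ji}q^i$ with $0\leq\beta_{ji}<q$, and set
$$
F_\beta(z_1,\ldots,z_{n-1})=\prod_{j,i}(\delta^iz_j)^{\beta_{ji}}\, .
$$
With $\gamma_i=1+q+\cdots+q^i$, we have
$\wt(\beta)=\sum_{j,i}\beta_{ji}\gamma_i$. The $F_\beta$ are products of the
classical Fermat polynomials \cite[\S II.2]{cc}. The next lemma is an instance
of the digit principle \cite{co}; we include the proof, which is the one used
over $\Z_p$ in \cite[\S 4]{brs}.

\begin{lemma}\label{digits}
The functions $R^{n-1}\rightarrow k$ induced by the $F_\beta$ are linearly
independent over $k$.
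\end{lemma}

{\it Proof}. If $z\neq z'$ are congruent mod $\pi$, then $(z^q-z'^q)/(z-z')$ is
divisible by $\pi$, and so $v(\delta z-\delta z')=v(z-z')-1$. Therefore
$z\mapsto(\bar z,\overline{\delta z},\ldots,\overline{\delta^{r-1}z})$ induces
an injection $R/\pi^rR\rightarrow k^r$, which is a bijection by counting. Under
this bijection, the $F_\beta$ with all $\beta_j<q^r$ become the monomials on
$k^{r(n-1)}$ of degree less than $q$ in each variable. These are independent.
\qed

\begin{lemma}\label{expand}
For $g\in R[y_1,\ldots,y_{n-1}]$ there are $g_\beta\in R$, almost all zero,
such that
$$
g(\pi z)=\sum_\beta g_\beta\,\pi^{\wt(\beta)}F_\beta(z)
\qquad\text{and}\qquad \bar g=\sum_\beta\bar g_\beta\, y^\beta\, .
$$
Moreover,
\begin{equation}\label{sup}
\min_{z\in R^{n-1}}v(g(\pi z))=\min_\beta\,\bigl(v(g_\beta)+\wt(\beta)\bigr)\, .
\end{equation}
\end{lemma}

{\it Proof}. In one variable, put $T_i(y)=\pi^{\gamma_i}\delta^i(y/\pi)$. Since
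$\gamma_{i+1}=q\gamma_i+1$, we have
$$
T_0=y\, ,\qquad T_{i+1}=T_i^q-\pi^{(q-1)\gamma_i}T_i\, .
$$
Thus $T_i\in R[y]$ is monic of degree $q^i$, with reduction $y^{q^i}$. It
follows that the polynomials
$\pi^{\wt(\beta)}F_\beta(y/\pi)=\prod_{j,i}T_i(y_j)^{\beta_{ji}}$ form a basis
of $R[y_1,\ldots,y_{n-1}]$ that reduces to the monomial basis. We let the
$g_\beta$ be the coordinates of $g$ in it. The equality (\ref{sup}) then
follows from Lemma \ref{digits}.
\qed

\medskip
For each $P\in\PP^{n-1}(k)$, we fix $\sigma_P\in GL_n(R)$ whose reduction sends
$P_0=(0:\cdots:0:1)$ to $P$, taking $\sigma_{P_0}=1$. For a form $f$, we put
$$
f_P(y_1,\ldots,y_{n-1})=(f\circ\sigma_P)(y_1,\ldots,y_{n-1},1)\, .
$$
Every primitive vector is a unit multiple of some $\sigma_P(\pi z,1)$ with
$z\in R^{n-1}$. So for $f\in K[x]_d$,
\begin{equation}\label{charts}
w(f):=\min_{a\in R^n}v(f(a))=\min_P\ \min_{z\in R^{n-1}}v(f_P(\pi z))\, .
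\end{equation}
For a form $\phi\in k[x]_d$, we define
$$
e(\phi)=\max\{w(f):\ f\in R[x]_d,\ \bar f=\phi\}\, ,
$$
so that $e(0)=\infty$. Clearly
\begin{equation}\label{ultra}
e(\phi+\phi')\geq\min\{e(\phi),e(\phi')\}\, ,\qquad e(\phi\psi)\geq e(\phi)\, ,
\end{equation}
for forms $\phi,\phi'$ of the same degree and any form $\psi$.

\begin{lemma}\label{count}
The exponents of $H_d$ can be counted as follows.
\begin{enumerate}
\item For real $t$, the space $\{\phi\in k[x]_d:\ e(\phi)\geq t\}$ has
dimension $\#\{i:\ e_i\geq t\}$.
\item For $t\in\N$, the image $V_t$ of $H_d\cap\pi^{-t}R[x]_d$ in
$H_d/\pi H_d$ has dimension $\#\{i:\ e_i\leq t\}$.
\end{enumerate}
\end{lemma}

{\it Proof}. With $f_i$ as in Definition \ref{defexp}, we have
$w(\sum a_if_i)=\min_i(v(a_i)+e_i)$. Hence the space in (1) is spanned by the
$\bar f_i$ with $e_i\geq t$. The module in (2) has the basis
$\pi^{-\min\{e_i,t\}}f_i$, so $V_t$ is spanned by the classes of the
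$\pi^{-e_i}f_i$ with $e_i\leq t$.
\qed

\section{Proof of Theorem \ref{exact}}
Let $I_t$ be the set of pairs $(P,\beta)\in\PP^{n-1}(k)\times\N^{n-1}$ with
$\wt(\beta)\leq t$. The hypothesis for $t$ implies the hypothesis for all
smaller values. By Lemma \ref{count}, it is therefore enough to show that
$\dim V_t=\# I_t$.

Let $f\in H_d\cap\pi^{-t}R[x]_d$. Applying Lemma \ref{expand} to
$g=\pi^tf_P$, we obtain
\begin{equation}\label{local}
f_P(\pi z)=\sum_\beta g_\beta\,\pi^{\wt(\beta)-t}F_\beta(z)\, .
\end{equation}
The coefficients in this sum lie in $R$ by (\ref{sup}), and those with
$\wt(\beta)>t$ vanish mod $\pi$. By (\ref{charts}), the class of $f$ in
$H_d/\pi H_d$ is determined by the reductions of the remaining coefficients, as
$P$ varies. This proves that $\dim V_t\leq\# I_t$.

For the opposite inequality, we use a homogeneous version of $\delta$. Let
$m_i=(q^2-1)q^i$, and define binary forms by
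$$
U_i=\xi^{m_i}+\zeta^{m_i}-\xi^{q-1}\zeta^{m_i-q+1}\, ,\qquad
A_0=\frac{\xi\zeta^q-\xi^q\zeta}{\pi}\, ,\qquad
A_{i+1}=\frac{A_i^q-U_iA_i}{\pi}\, .
$$
The form $U_i$ is congruent to $1$ mod $\pi$ at every primitive vector of
$R^2$. By induction, $A_i$ is homogeneous of degree $(q+1)q^i$ and takes
integral values at primitive vectors, hence on all of $R^2$. We also have
$$
\pi^{\gamma_{i+1}}A_{i+1}
=(\pi^{\gamma_i}A_i)^q-\pi^{(q-1)\gamma_i}U_i\cdot\pi^{\gamma_i}A_i\, ,
$$
so $\pi^{\gamma_i}A_i$ has coefficients in $R$ and reduces to
$(\xi\zeta^q-\xi^q\zeta)^{q^i}$.

For $(P,\beta)\in I_t$, we define a form $G=G^{P,\beta}$ by
$$
G\circ\sigma_P=x_n^{\,c}\ \prod_{j=1}^{n-1}\Bigl((x_n^{q-1}-x_j^{q-1})
\prod_iA_i(x_j,x_n)^{\beta_{ji}}\Bigr)\, ,
$$
where $c=d-(q+1)|\beta|-(n-1)(q-1)$. By hypothesis $c\geq 1$. We have
$G\in H_d$ and $\pi^{\wt(\beta)}G\in R[x]_d$, so the class of $G$ lies in
$V_t$.

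The factor $x_n^c\prod_j(x_n^{q-1}-x_j^{q-1})$ vanishes at all points of
$\PP^{n-1}(k)$ other than $P_0$. Hence the function $G_Q(\pi z)$ is zero mod
$\pi$ for $Q\neq P$. On the other hand, the reduction of $\pi^{\wt(\beta)}G_P$
is
$$
\prod_j(1-y_j^{q-1})(y_j-y_j^q)^{\beta_j}\, .
$$
This is $y^\beta$ plus a combination of proper multiples of $y^\beta$, and the
exponent vectors of the latter have weight larger than $\wt(\beta)$. By
(\ref{local}), with $\wt(\beta)$ in place of $t$, the function $G_P(\pi z)$ is
congruent mod $\pi$ to $F_\beta$ plus a combination of the $F_{\beta'}$ with
$\wt(\beta')<\wt(\beta)$. Lemma \ref{digits} now shows that the classes of the
$G^{P,\beta}$ are linearly independent. So $\dim V_t=\#I_t$, and the theorem is
proved.

By Nakayama's lemma, the $G^{P,\beta}$ and the $\pi^{-e_i}f_i$ with $e_i>t$
form a basis of $H_d$. This basis is adapted, because the
$\pi^{\wt(\beta)}G^{P,\beta}$ and these $f_i$ span a sublattice of $R[x]_d$
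that has the same index in $H_d$ as $R[x]_d$.
\qed

\section{A basis associated to $GL_n(k)$}
For a non-zero form $\phi$ over $k$, we let $\mu(\phi)$ be the least of its
multiplicities at the points of $\PP^{n-1}(k)$. The multiplicity at $P$ is the
least degree of a monomial of $\phi_P$. We construct a basis of $k[x]_d$ in
which $\mu$ can be read off up to a bounded error.

The {\it Dickson invariants} $c_1,\ldots,c_n$ are defined by
\begin{equation}\label{dickson}
\prod_{\ell\in k[x]_1}(\tau+\ell)=\tau^{q^n}+\sum_{j=1}^nc_j\,\tau^{q^{n-j}}\, .
\end{equation}
They are algebraically independent, the ring $D=k[c_1,\ldots,c_n]$ is the ring
of invariants of $GL_n(k)$, and $k[x]$ is a free $D$-module of finite rank; see
\cite{di,wi}. The degree of $c_j$ is $d_j=q^n-q^{n-j}$. We also put
$\mu_j=q^{n-1}-q^{n-j}$, and note that
\begin{equation}\label{slope}
\frac{q}{q-1}\,\mu_j=\lambda_jd_j\, .
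\end{equation}

The Hilbert series of $k[x]$, divided by that of $D$, is
$\prod_j(1+T+\cdots+T^{d_j-1})$. We can thus index a homogeneous $D$-basis
$(b_\rho)$ of $k[x]$ by the $\rho\in\N^n$ with $\rho_j<d_j$ for all $j$, in
such a way that $\deg b_\rho=|\rho|$. Given $\alpha\in\N^n$, we write
$\alpha_j=\kappa_jd_j+\rho_j$ with $0\leq\rho_j<d_j$, and set
$$
u_\alpha=c_1^{\kappa_1}\cdots c_n^{\kappa_n}\,b_\rho\, ,\qquad
\nu(\alpha)=\sum_j\kappa_j\mu_j\, .
$$
The $u_\alpha$ with $|\alpha|=d$ form a basis of $k[x]_d$. By (\ref{slope}),
\begin{equation}\label{round}
0\leq\lambda\cdot\alpha-\frac{q}{q-1}\,\nu(\alpha)\leq C\, .
\end{equation}
For non-zero $\phi\in k[x]_d$, we let $\nu(\phi)$ be the least $\nu(\alpha)$
such that $u_\alpha$ occurs in $\phi$.

\begin{lemma}\label{products}
The form $c_1^{\kappa_1}\cdots c_n^{\kappa_n}$ is a sum of forms $\psi$, each
of which is a product of non-zero linear forms over $k$ and satisfies
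$\mu(\psi)\geq\sum_j\kappa_j\mu_j$.
\end{lemma}

{\it Proof}. It suffices to treat a single $c_j$. By (\ref{dickson}), $c_j$ is
the sum of the products obtained by omitting $q^{n-j}$ of the $q^n$ elements of
$k[x]_1$. Exactly $q^{n-1}$ elements of $k[x]_1$ vanish at a given point of
$\PP^{n-1}(k)$. So every non-zero product in the sum has at least $\mu_j$
factors that vanish there.
\qed

\begin{lemma}\label{munu}
For every non-zero $\phi\in k[x]_d$, we have
$\nu(\phi)\leq\mu(\phi)\leq\nu(\phi)+C$.
\end{lemma}

{\it Proof}. The first inequality follows from Lemma \ref{products}.

For $h\in k[x]$, let $\ord h$ be the least total degree in
$x_1,\ldots,x_{n-1}$ of a monomial of $h$, and call the sum of the terms of
that degree the initial form of $h$. Then $\ord$ is a valuation, and on forms
it is the multiplicity at $P_0$. We first compute it on $D$.

Let $\Phi(\tau)=\sum_{j=0}^{n-1}c'_j\tau^{q^{n-1-j}}$ be the polynomial
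(\ref{dickson}) for the variables $x_1,\ldots,x_{n-1}$. Thus $c'_0=1$, and we
put $c'_n=0$. The left side of (\ref{dickson}) equals
$$
\prod_{a\in k}\bigl(\Phi(\tau)+a\Phi(x_n)\bigr)
=\Phi(\tau)^q-\Phi(x_n)^{q-1}\Phi(\tau)\, ,
$$
and therefore
$$
c_j=(c'_j)^q-\Phi(x_n)^{q-1}c'_{j-1}\, .
$$
Here $c'_{j-1}$ has degree $\mu_j$, while $(c'_j)^q$ is zero or has degree
$d_j>\mu_j$. The initial form of $\Phi(x_n)$ is $x_n^{q^{n-1}}$. So
$\ord c_j=\mu_j$, and the initial form of $c_j$ is
$-x_n^{(q-1)q^{n-1}}c'_{j-1}$. These $n$ initial forms are algebraically
independent. Consequently, for $a_\kappa\in k$,
\begin{equation}\label{onD}
\ord\sum_\kappa a_\kappa c_1^{\kappa_1}\cdots c_n^{\kappa_n}
=\min\Bigl\{\sum_j\kappa_j\mu_j:\ a_\kappa\neq 0\Bigr\}\, .
\end{equation}

Now write $\phi=\sum_\rho h_\rho b_\rho$ with $h_\rho\in D$. By (\ref{onD}),
$\nu(\phi)=\min_\rho\ord h_\rho$. For every $\sigma\in GL_n(k)$, we have
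$$
\phi\circ\sigma=\sum_\rho h_\rho\cdot(b_\rho\circ\sigma)\, ,\qquad
\ord(\phi\circ\sigma)\geq\mu(\phi)\, .
$$
The $b_\rho$ form a basis of $k(x)$ over the fixed field of $GL_n(k)$. By
Galois theory, the matrix $W=(b_\rho\circ\sigma)_{\sigma,\rho}$ is square and
has non-zero determinant. Its entries are polynomials, so Cramer's rule gives
$\ord h_\rho\geq\mu(\phi)-\ord\det W$ for all $\rho$. As $W$ does not depend on
$d$ or $\phi$, the second inequality follows.
\qed

\section{Extraction of roots}
Highly divisible lifts are easy to write down for a large power of a product of
linear forms. In this section we show how to pass from a lift of $\phi^m$ to a
lift of $\phi$, at a cost that does not depend on $m$. The argument is modeled
on Demailly's approximation of plurisubharmonic functions \cite{de}, whose
non-archimedean form in residue characteristic zero is in \cite{bfj}. The
extension theorem that we need is due to Bhatt, Ma, Patakfalvi, Schwede,
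Tucker, Waldron and Witaszek \cite{bmp}, and relies on \cite{bh}. We recall a
special case of it.

Let $X$ be a regular integral scheme that is projective over $R$, not
necessarily flat. Let $B$ be an effective $\Q$-divisor and $M$ a divisor on
$X$. The module $\BB(X,B;\oo_X(M))$ is the intersection of the images of the
trace maps
\begin{equation}\label{trace}
H^0\bigl(Y,\oo_Y(K_Y+\lceil g^*(M-K_X-B)\rceil)\bigr)\longrightarrow
H^0(X,\oo_X(M))\, ,
\end{equation}
where $g:Y\rightarrow X$ runs over the finite surjective morphisms with $Y$
normal and integral.

\begin{theorem}[{\cite[\S 4 and Theorem 7.2]{bmp}}]\label{lifting}
With this notation:
\begin{enumerate}
\item The intersection is unchanged if $g$ runs over all alterations with $Y$
normal and integral.
\item Let $Z\subset X$ be a regular prime divisor that is not contained in the
support of $B$, and suppose that $M-K_X-Z-B$ is ample. Then every element of
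$\BB(Z,B|_Z;\oo_X(M)|_Z)$ is the restriction of an element of
$\BB(X,B;\oo_X(M))$.
\end{enumerate}
\end{theorem}

In \cite{bmp}, the lift in (2) is found in the adjoint module
$\BB_Z(X,Z+B;\oo_X(M))$, which is a submodule of $\BB(X,B;\oo_X(M))$.

For a primitive $a\in R^n$, an integer $s\geq 1$ and $h\in R[x]$, let
$v_{a,s}(h)$ be the least valuation of a coefficient of the polynomial
$h(a+\pi^sx)$. By Gauss's lemma, $v_{a,s}$ is a valuation, and
$v(h(a))\geq v_{a,s}(h)$.

\begin{lemma}\label{root}
Let $\phi\in k[x]_d$ be non-zero, let $m\geq 1$, and let $L\in R[x]_{md}$
satisfy $\bar L=\phi^m$. Then there is $f\in R[x]_d$ with $\bar f=\phi$ such
that
$$
v(f(a))\geq\frac{v_{a,s}(L)}{m}-(n-1)s-1
$$
for every primitive $a\in R^n$ and every $s\geq 1$.
\end{lemma}

{\it Proof}. Let $X=\PP^{n-1}_R$, let $Z=\PP^{n-1}_k$ be its special fiber, let
$B=\frac1m\dv(L)$, and choose $M$ with $\oo_X(M)=\oo_X(d)$. Then $Z$ is not in
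the support of $B$, and $B|_Z=\dv(\phi)$. Since $Z$ is principal, $M-K_X-Z-B$
is $\Q$-linearly equivalent to $-K_X$, which is ample.

We claim that $\phi\in\BB(Z,\dv(\phi);\oo_Z(d))$. Let $g:Y\rightarrow Z$ be
finite and surjective, with $Y$ normal and integral. The source of the trace
map is $\phi$ times
$$
H^0(Y,\oo_Y(K_Y-g^*K_Z))={\rm Hom}(g_*\oo_Y,\oo_Z)\, ,
$$
and on this last group the trace is evaluation at $1$. So we must check that
$\oo_Z\rightarrow g_*\oo_Y$ splits. The ring
$\bigoplus_{j\geq 0}H^0(Y,g^*\oo_Z(j))$ is a finite graded extension of $k[x]$.
By Hochster's direct summand theorem \cite{ho}, it has a $k[x]$-linear
retraction onto $k[x]$, and the degree zero part of this retraction gives the
splitting. The claim follows.

By Theorem \ref{lifting}(2), there is $f\in\BB(X,B;\oo_X(d))\subset R[x]_d$
with $\bar f=\phi$. We fix $a$ and $s$, and choose coordinates over $R$ in
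which $a=(0,\ldots,0,1)$. Put $y_j=x_j/x_n$. We blow up the closed point of the
section of $X$ defined by $a$, then the closed point of its strict transform,
and so on, $s$ times in all. This gives a projective birational morphism
$g:Y\rightarrow X$ with $Y$ regular. The scheme $Y$ has the open subscheme
${\rm Spec}\,R[z_1,\ldots,z_{n-1}]$, where $y_j=\pi^sz_j$. Let $E\subset Y$ be
the closure of the prime divisor $\pi=0$ of this subscheme. The Jacobian of the
change of coordinates gives
$$
\ord_E(K_Y-g^*K_X)=(n-1)s\, .
$$
For a form $h$ with $h(y,1)=\sum h_\beta y^\beta$, both $\ord_Eh(y,1)$ and
$v_{a,s}(h)$ are equal to $\min_\beta(v(h_\beta)+s|\beta|)$.

By Theorem \ref{lifting}(1), $f$ lies in the image of (\ref{trace}) for this
$g$. In other words, $g^*\dv(f)+K_Y-g^*K_X-\lfloor g^*B\rfloor$ is effective.
Taking the coefficient of $E$, we get
$$
v_{a,s}(f)+(n-1)s\geq\left\lfloor\frac{v_{a,s}(L)}{m}\right\rfloor\, ,
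$$
which implies the lemma.
\qed

\section{Proof of Theorem \ref{main}}
We deduce Theorem \ref{main} from the following statement about individual
forms.

\begin{theorem}\label{precise}
For every non-zero $\phi\in k[x]_d$, we have
$$
\frac{q}{q-1}\,\mu(\phi)-(n-1)\log_qd-C\ \leq\ e(\phi)\ \leq\
\frac{q}{q-1}\,\mu(\phi)\, .
$$
\end{theorem}

{\it Proof}. Let $f\in R[x]_d$ be any lift of $\phi$. If $y^\beta$ occurs in
$\phi_P$, then the coefficient $g_\beta$ of $g=f_P$ in Lemma \ref{expand} is a
unit. By (\ref{sup}) and (\ref{charts}), $w(f)\leq\wt(\beta)$. Hence
\begin{equation}\label{upper}
e(\phi)\leq\wt(\beta)\leq\frac{q}{q-1}\,|\beta|\, .
\end{equation}
Choosing $P$ and $\beta$ with $|\beta|=\mu(\phi)$, we obtain the upper bound.

For the lower bound, suppose first that $\phi=\bar\ell_1\cdots\bar\ell_d$ with
$\ell_i\in R[x]_1$. Let $r=\lceil\log_qd\rceil$, and let $\Sigma$ be a set of
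representatives of $R[x]_1$ mod $\pi^r$. It has $m=q^{nr}$ elements. The form
$$
L=\prod_{i=1}^d\ \prod_{\ell\in\Sigma}(\ell_i+\pi\ell)
$$
reduces to $\phi^m$. Let $a$ be primitive. For each factor of $L$, we have
$$
v_{a,r+1}(\ell_i+\pi\ell)\geq\min\{v(\ell_i(a)+\pi\ell(a)),\, r+1\}\, .
$$
There are at least $\mu(\phi)$ indices $i$ with $\ell_i(a)\in\pi R$. As $\ell$
runs over $\Sigma$, the value $\ell(a)$ runs equally often through the classes
of $R$ mod $\pi^r$. So for such an $i$ and $0\leq j\leq r$, exactly $mq^{-j}$
elements $\ell$ satisfy $v(\ell_i(a)+\pi\ell(a))\geq j+1$. Since
$\mu(\phi)\leq d\leq q^r$, we conclude that
\begin{equation}\label{average}
\frac{v_{a,r+1}(L)}{m}\geq\mu(\phi)\sum_{j=0}^rq^{-j}
\geq\frac{q}{q-1}\,\mu(\phi)-1\, .
\end{equation}
We apply Lemma \ref{root} with $s=r+1\leq\log_qd+2$, and find that
\begin{equation}\label{split}
e(\phi)\geq\frac{q}{q-1}\,\mu(\phi)-(n-1)\log_qd-2n\, .
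\end{equation}

Now let $\phi$ be arbitrary, and expand it in the basis $(u_\alpha)$. By Lemma
\ref{products}, $\phi$ is a $k$-linear combination of forms $\psi b_\rho$,
where $\psi$ is a product of at most $d$ linear forms and
$\mu(\psi)\geq\nu(\phi)$. We apply (\ref{split}) to each non-constant $\psi$,
and use $e(\psi b_\rho)\geq 0=\mu(\psi)$ for a constant one. By (\ref{ultra}),
$$
e(\phi)\geq\frac{q}{q-1}\,\nu(\phi)-(n-1)\log_qd-2n\, .
$$
The lower bound now follows from Lemma \ref{munu}.
\qed

\medskip
{\it Proof of Theorem \ref{main}}. For non-zero $\phi\in k[x]_d$, let
$\theta(\phi)$ be the least $\lambda\cdot\alpha$ such that $u_\alpha$ occurs in
$\phi$, and put $\theta(0)=\infty$. By (\ref{round}), Lemma \ref{munu} and
Theorem \ref{precise},
\begin{equation}\label{compare}
\theta(\phi)-(n-1)\log_qd-C\leq e(\phi)\leq\theta(\phi)+C\, .
\end{equation}
The space $\{\phi:\ \theta(\phi)\geq t\}$ has dimension
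$\#\{j:\ \theta_j\geq t\}$. For $t=\theta_i$ this dimension is at least
$N-i+1$. By (\ref{compare}) and Lemma \ref{count}(1), at least $N-i+1$
exponents are then no smaller than $\theta_i-(n-1)\log_qd-C$. This is the lower
bound for $e_i$. In the same way, the space $\{\phi:\ e(\phi)\geq e_i\}$ has
dimension at least $N-i+1$ and is contained in
$\{\phi:\ \theta(\phi)\geq e_i-C\}$, so $\theta_i\geq e_i-C$.

Finally, $\theta_N=\lambda_nd$, and by symmetry each $\alpha_j$ has mean $d/n$
on the set $|\alpha|=d$. This gives (\ref{mean}).
\qed

\begin{remark}
To see that the error in Theorem \ref{precise} is optimal, take
$$
\phi=\prod_{j=1}^{n-1}(x_jx_n^q-x_j^qx_n)^{q^r-1}\, ,\qquad
d=(n-1)(q+1)(q^r-1)\, .
$$
Each factor vanishes on $\PP^{n-1}(k)$, and $\phi_{P_0}$ contains $y^\beta$
with $\beta=(q^r-1,\ldots,q^r-1)$. Thus $\mu(\phi)=|\beta|$, and (\ref{upper})
gives $e(\phi)\leq\wt(\beta)=\frac{q}{q-1}\mu(\phi)-(n-1)r$, where
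$r=\log_qd+O(1)$. The error in Theorem \ref{main} is of order $\log d$ already
for $n=2$, by Theorem \ref{exact} and (\ref{weight}).
\end{remark}

\begin{remark}
Theorem \ref{lifting} is needed only for the size of the error. Given any $r$
and $m=q^{nr}$, a product of linear forms over $k$ can be written as
$\psi^m\chi$ with $\deg\chi\leq Cm$. If we lift $\psi^m$ directly by the form
$L$ above, the first inequality in (\ref{average}) yields (\ref{split}) with
error $O(q^{nr}+dq^{-r})$. Taking $q^r$ close to $d^{1/(n+1)}$ gives an
elementary proof of Theorem \ref{main} with error $O(d^{n/(n+1)})$, which
suffices for Corollary \ref{height}.
\end{remark}

\section{Proof of Corollary \ref{height}}
Let $\eta$ be the asserted lower bound. Consider the lattice in $\Q[x]_d$ of
the forms that are integer-valued on $\Z_p^n$ for $p\in S$, and that have
$p$-integral coefficients for $p\notin S$. By (\ref{mean}), it contains
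$\Z[x]_d$ with index $\exp(N(\eta d+o(d)))$. By Minkowski's theorem, it
contains a non-zero form $f$ whose coefficients have absolute value at most
$\exp(-\eta d+o(d))$.

Let $a$ be a vector with coordinates in a number field $K'\subset\Q^S$, such
that $f(a)\neq 0$. For a place $u$ of $K'$, put $\|a\|_u=\max_j|a_j|_u$. At
every finite place we have $|f(a)|_u\leq\|a\|_u^d$. For $u$ above $p\in S$,
this is because $K'_u=\Q_p$, so that $a$ is a multiple of a primitive vector of
$\Z_p^n$. At every infinite place we have
$|f(a)|_u\leq N\exp(-\eta d+o(d))\|a\|_u^d$. The product formula now gives
$h(a)\geq\eta-o(1)$, where $h$ is the Weil height and the term $o(1)$ does not
depend on $a$. So for each $\varepsilon>0$, the points of $\PP^{n-1}(\Q^S)$ of
height at most $\eta-\varepsilon$ lie on a hypersurface. This proves the lower
bound.

The upper bound is obtained as in \cite{fi}. Let $T>\prod_{p\in S}p^{1/(p-1)}$.
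The set $\Z_p$ has capacity $p^{-1/(p-1)}$, so Rumely's Fekete--Szeg\H{o}
theorem with splitting conditions \cite{ru} provides an infinite set of
algebraic integers in $\Q^S$ all of whose complex conjugates have modulus at
most $T$. The points $(a_1:\cdots:a_{n-1}:1)$ with all $a_j$ in this set are
Zariski dense, and their heights are at most $\log T$.

The last assertion holds because the series $\sum_j1/(p^j-1)$ converges.
\qed

\begin{thebibliography}{99}

\bibitem{bha} M. Bhargava, {\it $P$-orderings and polynomial functions on
arbitrary subsets of Dedekind rings}, J. Reine Angew. Math. 490 (1997),
101--127.

\bibitem{bh} B. Bhatt, {\it Cohen--Macaulayness of absolute integral closures},
arXiv:2008.08070.

\bibitem{bmp} B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron
and J. Witaszek, {\it Globally $+$-regular varieties and the minimal model
program for threefolds in mixed characteristic}, Publ. Math. Inst. Hautes
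\'Etudes Sci. 138 (2023), 69--227.

\bibitem{bz} E. Bombieri and U. Zannier, {\it A note on heights in certain
infinite extensions of $\Q$}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.
12 (2001), 5--14.

\bibitem{bfj} S. Boucksom, C. Favre and M. Jonsson, {\it Singular semipositive
metrics in non-Archimedean geometry}, J. Algebraic Geom. 25 (2016), 77--139.

\bibitem{brs} A. Buium, C.C. Ralph and S.R. Simanca, {\it Arithmetic
differential operators on $\Z_p$}, J. Number Theory 131 (2011), 96--105.

\bibitem{cc} P.-J. Cahen and J.-L. Chabert, {\it Integer-valued polynomials},
Math. Surveys Monogr. 48, Amer. Math. Soc., 1997.

\bibitem{co} K. Conrad, {\it The digit principle}, J. Number Theory 84 (2000),
230--257.

\bibitem{de} J.-P. Demailly, {\it Regularization of closed positive currents
and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem{di} L.E. Dickson, {\it A fundamental system of invariants of the
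general modular linear group with a solution of the form problem}, Trans. Amer.
Math. Soc. 12 (1911), 75--98.

\bibitem{fi} P. Fili, {\it On the heights of totally $p$-adic numbers}, J.
Th\'eor. Nombres Bordeaux 26 (2014), 103--109.

\bibitem{fp} P. Fili and C. Petsche, {\it Energy integrals over local fields
and global height bounds}, Int. Math. Res. Not. IMRN (2015), no. 5,
1278--1294.

\bibitem{ho} M. Hochster, {\it Contracted ideals from integral extensions of
regular rings}, Nagoya Math. J. 51 (1973), 25--43.

\bibitem{jp} K. Johnson and D. Patterson, {\it Projective $p$-orderings and
homogeneous integer-valued polynomials}, Integers 11 (2011), Paper A21.

\bibitem{la} M.-A. B. Langlois, {\it Homogeneous integer-valued polynomials of
three variables}, Ph.D. thesis, Dalhousie University, 2018.

\bibitem{ru} R. Rumely, {\it The Fekete--Szeg\H{o} theorem with splitting
conditions, II}, Acta Arith. 103 (2002), 347--410.

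\bibitem{wi} C. Wilkerson, {\it A primer on the Dickson invariants}, Contemp.
Math. 19 (1983), 421--434.

\end{thebibliography}

\end{document}
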